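\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\Pb{\mathbf P}
\def\Eb{\mathbf E}
\def\de{\delta}
\def\la{\lambda}
\def\cG{\mathcal G}
\DeclareMathOperator{\hgt}{ht}

\title{The $\frac13$--$\frac23$ Conjecture for Wide Posets and for Short Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $\frac13$--$\frac23$ conjecture for every poset of width at least $650$, and for every $n$-element poset of height at most $(n+8)/7.7$. Together with the computer verification for $n\le14$, this settles the conjecture for posets of height three. We also construct an infinite poset of width three which violates it. The general conjecture remains open.
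\end{abstract}

\maketitle

\section{Introduction}

An asymptotic theorem confines the counterexamples to a conjecture, but the region it leaves may be far too large to explore. This is the present state of the \emph{$\frac13$--$\frac23$ conjecture}. It is known for posets of width two and for posets of enormous width. It is known for posets of height two, and for all sufficiently large posets of any fixed height. In this paper we replace both ``enormous'' and ``sufficiently large'' by small explicit numbers. For height three, the bound is small enough to meet the existing computations.

\subsection{Background}
Let $P=(X,\prec)$ be a poset with $n$ elements and $e(P)$ linear extensions. Throughout, $f:X\to\{1,\ldots,n\}$ is a uniformly random linear extension. The \emph{balance constant} of $P$ is
\[
\de(P)\ :=\ \max_{x\ne y}\ \min\bigl\{\Pb[f(x)<f(y)],\ \Pb[f(y)<f(x)]\bigr\}.
\]
The \emph{width} $w(P)$ and the \emph{height} $\hgt(P)$ are the sizes of a largest antichain and of a largest chain.

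\begin{conj}[$\frac13$--$\frac23$ conjecture \cite{Kis68,Fre75,Lin84}]\label{conj}
Every finite poset $P$ other than a chain satisfies $\de(P)\ge\frac13$.
\end{conj}

Kahn and Saks \cite{KS84} proved that $\de(P)\ge\frac3{11}$. Brightwell, Felsner and Trotter \cite{BFT95} raised this to $\frac{5-\sqrt5}{10}$, which is sharp for the infinite Fibonacci poset. Aires, Chan, Pak and Panova \cite{ACPP26} recently passed this \emph{infinite barrier} by a small absolute constant.

The conjectured constant is known for width two \cite{Lin84}, height two \cite{TGF92}, semiorders \cite{Bri89}, and posets in which each element is incomparable to at most six others \cite{Pec08}. See \cite{Bri99,CP25} for further cases. We will use the following result of an exhaustive computation.

\begin{thm}[Gupta \cite{Gup26}]\label{thm:Gupta}
Conjecture~\ref{conj} holds for $n\le14$.
\end{thm}

The results closest to ours are asymptotic. Friedman \cite{Fri93} obtained $\de(P)\ge e^{-1}-o(1)$ for posets of height at most $c\log\log n$, with a suitable $c>0$. Aires and Kahn \cite[Thm.~1.7]{AK25a} reached the same conclusion when $\hgt(P)=o(n)$, when $\log e(P)=\omega(n)$, and when $w(P)=\omega(\sqrt n)$. Finally, it was shown in \cite{ACPP26} that large width alone suffices, and Aires \cite{Air26} proved that $\de(P)\to\frac12$ as $w(P)\to\infty$.

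\subsection{Main results}
We prove Conjecture~\ref{conj}, with strict inequality, for two explicit classes of posets.

\begin{thm}[The case of large width]\label{thm:width}
Let $P$ be a finite poset with $w(P)\ge650$. Then
\[
\de(P)\ >\ \frac13\qquad\text{and}\qquad \de(P)\ >\ \frac1e-\frac{44}{w(P)}\,.
\]
\end{thm}

\begin{thm}[The case of small height]\label{thm:height}
Let $P$ be an $n$-element poset that is not a chain. Then $\de(P)>\frac13$ under either of the conditions
\[
\textup{(a)}\quad n\ \ge\ 7.7\,\hgt(P)-8.1,\qquad\qquad \textup{(b)}\quad e(P)\ \ge\ 8^n.
\]
\end{thm}

When $\hgt(P)\le3$, condition (a) holds for all $n\ge15$. Theorem~\ref{thm:Gupta} covers the remaining sizes, and we obtain the first new height since \cite{TGF92}.

\begin{cor}[Height three]\label{cor:three}
Conjecture~\ref{conj} holds for all posets of height at most three.
\end{cor}

This corollary is the only statement here that depends on a computer. We do not prove Conjecture~\ref{conj} in general, and we do not improve the lower bound on $\de(P)$ that is valid for all posets. The widths $3,\ldots,649$ remain open.

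\subsection{Posets of small height}
Both proofs are organized around the \emph{average position} and the \emph{slot number} of an element,
\[
h(x)\ :=\ \Eb[f(x)],\qquad \la(x)\ :=\ \frac{e(P)}{e(P-x)}\,.
\]
The slot number is the average number of ways to insert $x$ into a linear extension of $P-x$. Up to a factor of $n$, it is the parameter $d_x$ of \cite{AK25a}.

If $\de(P)\le\frac13$, then \cite{AK25a} shows that no other average position lies within $\Omega(\la(x))$ of $h(x)$. That argument is continuous, and it is too weak for small $\la(x)$. Our first ingredient is a discrete version, obtained by adding the slot number to the Kahn--Saks optimization \cite{KS84}. It gives a distance of roughly $0.07\la(x)+0.46$. Since there are $n$ average positions in $[1,n]$, slot numbers must be small on average. Theorem~\ref{thm:height} follows from this.

\subsection{Posets of large width}
Averaging says nothing about a long poset that is wide in only one place. In \cite{ACPP26} this case is handled by adding relations near the largest gap between average positions, and then applying the ideal inequality of Haqi \cite{Haq26}. The width threshold there exceeds $10^{410}$. Much of this is due to the choice of error term, but the same estimates aimed only at $\frac13$ still require width above $10^{13}$.

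Our second ingredient avoids adding relations. Fix an element $x$, and let $I$ and $J$ consist of the elements with smaller and larger average position. We show that if $\de(P)\le\frac13$, then the element immediately after $x$ lies in $\max(I)\cup\min(J)$ with probability at least $\frac13-\frac1{\la(x)}$. On the other hand, the average positions in these two antichains are widely spaced, which makes this probability $O(\la(x)^{-1/2})$. So every slot number is bounded, and this bounds the width. The first step adapts the pointwise inequality behind Haqi's theorem.

\subsection{Posets of width three}
One may hope that the infinite barrier is a feature of width two, and disappears as soon as there is a three-element antichain. It does not. Let $\cG$ be the poset on $\mathbb Z$ given by
\[
i\prec j\quad\Longleftrightarrow\quad j-i\ge3,\ \text{ or }\ j-i=2\text{ and $i$ is odd}.
\]
As in \cite{Bri88,BFT95}, probabilities in $\cG$ are limits of probabilities in the restrictions to $\{-2m,\ldots,2m\}$.

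\begin{prop}[A second infinite barrier]\label{prop:barrier}
The poset $\cG$ has width three, and
\[
\de(\cG)\ =\ \frac{17+\sqrt{17}}{68}\ \approx\ 0.3106.
\]
\end{prop}

\subsection{Paper structure}
Section~\ref{s:prelim} collects the known inequalities that we need. Section~\ref{s:spacing} contains the spacing estimates. We prove Theorem~\ref{thm:height} in Section~\ref{s:height}, Theorem~\ref{thm:width} in Section~\ref{s:width}, and Proposition~\ref{prop:barrier} in Section~\ref{s:barrier}. Final remarks are in Section~\ref{s:fin}.

\section{Preliminaries}\label{s:prelim}

\subsection{Three inequalities for linear extensions}
We write $x\parallel y$ if $x$ and $y$ are distinct and incomparable. For $Y\subseteq X$, let $e(Y)$ be the number of linear extensions of the induced poset on $Y$, with $e(\varnothing)=1$. A \emph{filter} is a subset of $X$ that is closed upward.

Given an ordered pair $(x,y)$ of distinct elements, put
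\[
a_i\ :=\ \Pb[f(y)-f(x)=i],\qquad b_i\ :=\ \Pb[f(x)-f(y)=i]\qquad(i\ge1),
\]
so that $h(y)-h(x)=\sum_i i\,a_i-\sum_i i\,b_i$. Call a nonnegative sequence $(q_i)_{i\ge1}$ \emph{log-concave} if its support is $\{1,\ldots,r\}$ for some $r\ge1$, and $q_i^2\ge q_{i-1}q_{i+1}$ for all $i\ge2$.

\begin{lemma}[Kahn--Saks \cite{KS84}, see also {\cite[\S2]{BFT95}}]\label{lem:KS}
If $x\parallel y$, then $(a_i)$ and $(b_i)$ are log-concave, $a_1=b_1>0$, and $a_2+b_2\le a_1+b_1$.
\end{lemma}

\begin{lemma}[Edelman--Hibi--Stanley \cite{EHS89}, Stachowiak \cite{Sta89}]\label{lem:EHS}
Every antichain $A$ of $P$ satisfies $\sum_{x\in A}1/\la(x)\le1$.
\end{lemma}

\begin{lemma}[Fishburn \cite{Fis84}]\label{lem:Fish}
Any two filters $Y,Z$ of $P$ satisfy
\[
e(Y\cup Z)\,e(Y\cap Z)\ \ge\ e(Y)\,e(Z).
\]
\end{lemma}

Fishburn's theorem has an additional factor $\frac{|Y\cup Z|!\,|Y\cap Z|!}{|Y|!\,|Z|!}\ge1$ on the right, which we do not need.

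\subsection{Slots}
Put $j(x,y):=\Pb[f(y)=f(x)+1]$ if $x\parallel y$, and $j(x,y):=0$ otherwise. Exchanging $x$ and $y$ shows that $j(x,y)=j(y,x)$.

\begin{lemma}\label{lem:slots}
For distinct $x,y\in X$ and all $i\ge1$,
\[
\Pb[f(x)=i]\ \le\ \frac1{\la(x)},\qquad
a_i\ \le\ \frac1{\max\{\la(x),\la(y)\}},\qquad
\sum_{z\in X}j(x,z)\ =\ 1-\frac1{\la(x)}\,.
\]
\end{lemma}

\begin{proof}
Fix a linear extension of $P-x$. At most one way of inserting $x$ gives $f(x)=i$, and at most one gives $f(y)-f(x)=i$. This proves the two inequalities with $\la(x)$, and the argument for $\la(y)$ is the same. Exactly one admissible insertion, the highest, does not put $x$ immediately before an element incomparable to it. This proves the equality.
\end{proof}

\subsection{Sequences}
Write $z_+:=\max\{z,0\}$. We have
\begin{equation}\label{eq:tri}
\sum_{i\ge0}(z-i)_+\ \ge\ \frac{z(z+1)}2\qquad\text{for all real }z\ge-1.
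\end{equation}
Indeed, the two sides agree at the integers. Between consecutive integers the left side is linear and the right side is convex.

\begin{lemma}\label{lem:seq}
Let $(q_i)_{i\ge1}$ be a nonnegative sequence with finite support and sum $q>0$.
\begin{enumerate}
\item[\textup{(i)}] If $q_i\le M$ for all $i$, then $\sum_i i\,q_i\ge\frac{q^2}{2M}+\frac q2$.
\item[\textup{(ii)}] If $(q_i)$ is log-concave, then $\sum_{k\ge i}q_k\le q\,q_i/q_1$ for all $i$, and $\sum_i i\,q_i\le q^2/q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_i i\,q_i$ is the sum of the tails $\sum_{k\ge i}q_k$ over $i\ge1$. In (i), the $i$-th tail is at least $(q-(i-1)M)_+$, and we apply \eqref{eq:tri}. In (ii), log-concavity gives $q_1q_{i+k}\le q_iq_{1+k}$ for $k\ge0$. Sum this over $k$, and then over $i$.
\end{proof}

\section{Spacing of average positions}\label{s:spacing}

\subsection{The spacing lemma}
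Let $\kappa:=\frac1{\ln2}-1=0.44269\ldots$. For $0<s\le0.4$ and $\la\ge1$, define
\[
c_s\ :=\ (1-s)\,e^{s-1},\qquad
G_s(\la)\ :=\ \frac{s^2}2\,\la+(1-s)\kappa+\frac s2-\frac1{8\la}\,.
\]
The function $G_s$ is increasing, and
\begin{equation}\label{eq:Gbounds}
\frac{s^2}2\,\la\ <\ G_s(\la)\ <\ \frac{\la+1}2\,.
\end{equation}
The main case is $s=0.38$, for which $c_s=0.3335\ldots>\frac13$ and
\begin{equation}\label{eq:G}
G_{0.38}(\la)\ \ge\ G(\la)\ :=\ 0.0722\,\la+0.464-\frac1{8\la}\,.
\end{equation}

\begin{lemma}[Spacing lemma]\label{lem:spacing}
Let $x,y$ be distinct elements with $\Pb[f(y)<f(x)]\le c_s$, and let $\la:=\max\{\la(x),\la(y)\}$. Then
\[
h(y)-h(x)\ \ge\ G_s(\la).
\]
\end{lemma}

\begin{proof}
If $x\prec y$, then Lemmas~\ref{lem:slots} and~\ref{lem:seq}(i) give $h(y)-h(x)\ge\frac{\la+1}2$, and we are done by \eqref{eq:Gbounds}. So assume $x\parallel y$, and write
\[
\theta:=1-s,\qquad c:=c_s=\theta e^{-\theta},\qquad p:=\Pb[f(y)<f(x)],\qquad u:=b_1/p\in(0,1].
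\]

\smallskip\noindent\emph{Step 1: bounds on the two sequences.}
Lemma~\ref{lem:seq}(ii) gives
\begin{equation}\label{eq:neg}
\sum_i i\,b_i\ \le\ \frac pu\ \le\ \frac cu\,.
\end{equation}
Applied to the second tail, it gives $p-b_1\le b_2/u$, that is, $b_2\ge(1-u)b_1$. By Lemma~\ref{lem:KS} we get $a_2\le(1+u)a_1$, and therefore
\begin{equation}\label{eq:caps}
a_i\ \le\ up\,(1+u)^{i-1}\qquad\text{and}\qquad a_i\ \le\ 1/\la\qquad(i\ge1).
\end{equation}

\smallskip\noindent\emph{Step 2: summing the tails.}
Let $t_k:=\sum_{i>k}a_i$, so that $t_0=1-p$ and $\sum_i i\,a_i=\sum_{k\ge0}t_k$. The first bound in \eqref{eq:caps} gives
\begin{equation}\label{eq:early}
t_k\ \ge\ 1-p(1+u)^k\ \ge\ 1-c(1+u)^k.
\end{equation}
Choose an integer $m\ge0$ and a real $\alpha\in[0,1)$ such that
\begin{equation}\label{eq:ma}
(1+u)^m(1+\alpha u)\ =\ e^\theta\ =\ \theta/c.
\end{equation}
We use \eqref{eq:early} for $k\le m$. For later terms we use the second bound in \eqref{eq:caps}, together with the mixture
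\[
a_{m+1}\ \le\ \alpha\,uc\,(1+u)^m+\frac{1-\alpha}\la\,.
\]
This yields $t_{m+1+i}\ge s-(1-\alpha+i)/\la$ for all $i\ge0$. The tails are also nonnegative, so \eqref{eq:tri} with $z=s\la-1+\alpha$ gives
\[
\sum_{k>m}t_k\ \ge\ \frac{(s\la-1+\alpha)(s\la+\alpha)}{2\la}
\ \ge\ \frac{s^2\la}2+s\Bigl(\alpha-\frac12\Bigr)-\frac1{8\la}\,.
\]
On the other hand, \eqref{eq:neg}, \eqref{eq:early} and \eqref{eq:ma} give
\[
\sum_{k=0}^m t_k-\sum_i i\,b_i\ \ge\ m+1-\frac{c(1+u)^{m+1}}u
\ =\ m+1-\frac\theta u-\frac{\theta(1-\alpha)}{1+\alpha u}\,.
\]
Adding the last two displays and using $s+\theta=1$, we obtain
\begin{equation}\label{eq:almost}
h(y)-h(x)\ \ge\ \Bigl[m+\alpha+\frac{\theta u\,\alpha(1-\alpha)}{1+\alpha u}\Bigr]-\frac\theta u+\frac s2+\frac{s^2\la}2-\frac1{8\la}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: removing $m$, $\alpha$ and $u$.}
Put $L:=\ln(1+u)$. The function $1/L-1/u$ is decreasing in $u$, because $L\le u/\sqrt{1+u}$. Hence
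\begin{equation}\label{eq:kappa}
\frac1L-\frac1u\ \ge\ \kappa\ >\ s.
\end{equation}
Consider the function
\[
\psi(t)\ :=\ (1+tu)\bigl(\ln(1+tu)-tL\bigr)-\theta uL\,t(1-t),\qquad 0\le t\le1.
\]
It satisfies
\[
\psi(0)=\psi(1)=0,\qquad \psi'(1)=uL\Bigl(\frac1L-\frac1u-s\Bigr)>0,\qquad \psi''(t)=\frac{u^2}{1+tu}-2suL.
\]
Since $\psi''$ is decreasing, there is $t_*\in[0,1]$ such that $\psi$ is convex on $[0,t_*]$ and concave on $[t_*,1]$. On the second interval $\psi$ lies below its tangent at $1$, so $\psi\le0$ there. By convexity, $\psi\le0$ on the first interval as well.

Dividing $\psi(\alpha)\le0$ by $(1+\alpha u)L$, we see that the bracket in \eqref{eq:almost} is at least
\[
m+\frac{\ln(1+\alpha u)}L\ =\ \frac\theta L\,,
\]
where the equality is \eqref{eq:ma}. The lemma now follows from \eqref{eq:almost} and \eqref{eq:kappa}.
\end{proof}

For minimal elements there is a better estimate.

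\begin{lemma}\label{lem:minimal}
Let $y$ be a minimal element of $P$, and let $x\ne y$ satisfy $\Pb[f(y)<f(x)]\le\frac13$. Then $h(y)-h(x)\ge\frac{\la(y)+3}9$.
\end{lemma}

\begin{proof}
The hypotheses force $x\parallel y$. Let $p:=\Pb[f(y)<f(x)]$. Since $y$ is minimal, it can be exchanged with the element just before it. Thus $a_{i+1}\le a_i$ for all $i\ge1$. Lemma~\ref{lem:seq} and the equality $a_1=b_1$ now give
\[
h(y)-h(x)\ \ge\ \frac{(1-p)^2/2-p^2}{a_1}+\frac{1-p}2\ \ge\ \frac1{9a_1}+\frac13\,.
\]
Finally, $a_1\le1/\la(y)$ by Lemma~\ref{lem:slots}.
\end{proof}

\subsection{The order by average position}\label{ss:order}
Suppose that $n\ge2$ and $\de(P)\le c\le c_s$. For any two elements, one of their two orders has probability at most $c$. By Lemma~\ref{lem:spacing}, the element which usually comes first has strictly smaller average position. We may therefore list $X$ as $v_1,\ldots,v_n$, so that $h(v_1)<\cdots<h(v_n)$ and
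\begin{equation}\label{eq:majority}
\Pb[f(v_l)<f(v_k)]\ \le\ c\qquad\text{for all }k<l.
\end{equation}
This list is a linear extension of $P$. Define the \emph{gaps}
\[
g_0:=h(v_1),\qquad g_k:=h(v_{k+1})-h(v_k)\ \ (0<k<n),\qquad g_n:=n+1-h(v_n).
\]
Their sum is $n+1$. Lemmas~\ref{lem:slots} and~\ref{lem:seq}(i), applied to $P$ and to its dual, give
\begin{equation}\label{eq:ends}
g_0\ \ge\ \frac{\la(v_1)+1}2,\qquad g_n\ \ge\ \frac{\la(v_n)+1}2\,.
\end{equation}
Together with Lemma~\ref{lem:spacing} and \eqref{eq:Gbounds}, this shows that
\begin{equation}\label{eq:gaps}
\min\{g_{k-1},g_k\}\ \ge\ G_s(\la(v_k))\qquad\text{for all }1\le k\le n.
\end{equation}

\section{Proof of Theorem~\ref{thm:height}}\label{s:height}

Suppose that $P$ is not a chain and $\de(P)\le\frac13$. We use the notation of \S\ref{ss:order} with $c=\frac13$ and $s=0.38$, and show that both (a) and (b) fail.

\subsection{Proof of part (a)}
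Let $H:=\hgt(P)$. An antichain has balance constant $\frac12$, so $H\ge2$. Let $A$ be the set of minimal elements, let $A'$ be the set of maximal elements that are not minimal, and let $C:=X\smallsetminus(A\cup A')$. Every chain in $C$ extends at both ends, so $C$ is a union of at most $H-2$ antichains. By Lemma~\ref{lem:EHS},
\begin{equation}\label{eq:budget}
\sum_{x\in A}\frac1{\la(x)}\le1,\qquad \sum_{x\in A'}\frac1{\la(x)}\le1,\qquad \sum_{x\in C}\frac1{\la(x)}\le H-2.
\end{equation}

If $x\in A$, then $\Pb[f(x)=i]$ is nonincreasing in $i$, so $h(x)\le\frac{n+1}2$. If $x\in A'$, then this probability is nondecreasing and vanishes at $i=1$, so $h(x)>\frac{n+1}2$. Let $r$ be the number of elements with $h(x)\le\frac{n+1}2$. The average positions are distinct and have mean $\frac{n+1}2$. Hence $1\le r\le n-1$, $v_1\in A$ and $v_n\in A'$.

Assign to $v_k$ the gap $g(v_k):=g_{k-1}$ if $k\le r$, and $g(v_k):=g_k$ if $k>r$. Every gap except $g_r$ is assigned exactly once. Each element of $A$ receives the gap below it, and each element of $A'$ receives the gap above it. We now apply the AM--GM inequality in three cases, writing $\la=\la(x)$.

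For $x\in\{v_1,v_n\}$, by \eqref{eq:ends},
\[
g(x)+\frac{49}{16\la}\ \ge\ \frac12+\frac7{2\sqrt2}\ >\ \frac32+1.474.
\]
For the other $x\in A\cup A'$, by Lemma~\ref{lem:minimal} and its dual,
\[
g(x)+\frac{49}{16\la}\ \ge\ \frac13+\frac76\ =\ \frac32\,.
\]
For $x\in C$, by \eqref{eq:G} and \eqref{eq:gaps},
\[
g(x)+\frac{3.85}\la\ \ge\ 0.464+2\sqrt{0.0722\cdot3.725}\ >\ \frac32\,.
\]

It remains to bound $g_r$. If $v_r\prec v_{r+1}$, then $g_r\ge1$. Otherwise one of these two elements has slot number at least $2$, by Lemma~\ref{lem:EHS}, and so $g_r\ge G(2)>0.545$. Summing all the gaps and using \eqref{eq:budget}, we get
\[
n+1\ >\ \frac32\,n+2\cdot1.474+0.545-2\cdot\frac{49}{16}-3.85\,(H-2).
\]
This rearranges to $n<7.7H-8.136$, so (a) fails. \qed

\subsection{Proof of part (b)}
We first check that
\begin{equation}\label{eq:log}
G(\la)-1\ >\ \frac47\,\ln\frac\la8\qquad\text{for all }\la\ge1.
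\end{equation}
Put $z:=\la/8$. Since $0.0722>\frac1{14}$, the difference of the two sides is at least
\[
\frac47\,(z-1-\ln z)+0.035-\frac1{8\la}\,.
\]
For $\la\ge4$ this is positive, because $z-1-\ln z\ge0$ and $\frac1{8\la}\le\frac1{32}$. For $1\le\la<4$ it is positive, because $z-1-\ln z>0.19$ and $\frac1{8\la}\le\frac18$.

Now $g_n\ge1$, so \eqref{eq:gaps} gives $\sum_xG(\la(x))\le g_0+\cdots+g_{n-1}\le n$. By \eqref{eq:log}, we have $\prod_x\la(x)<8^n$.

Finally, every filter $Y$ satisfies $e(Y)\le\prod_{x\in Y}\la(x)$. This follows by induction on $|Y|$ from Lemma~\ref{lem:EHS}:
\[
e(Y)\ =\ \sum_{y\in\min(Y)}e(Y-y)\ \le\ \prod_{x\in Y}\la(x)\sum_{y\in\min(Y)}\frac1{\la(y)}\ \le\ \prod_{x\in Y}\la(x).
\]
Taking $Y=X$ gives $e(P)<8^n$, so (b) fails. \qed

\section{Proof of Theorem~\ref{thm:width}}\label{s:width}

\subsection{The element after $x$}
For a nonempty filter $Y$ and $z\in Y$, let $\varphi_Y(z)$ be the probability that $z$ comes first in a uniformly random linear extension of $Y$. For filters $Y'\subseteq Y$, we have
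\begin{equation}\label{eq:mono}
\varphi_Y(z)\ \le\ \varphi_{Y'}(z)\qquad\text{for all }z\in Y'.
\end{equation}
Indeed, the left side is zero unless $z$ is minimal in $Y$. In that case, apply Lemma~\ref{lem:Fish} to the filters $Y-z$ and $Y'$.

This monotonicity is the main tool in \cite[\S4]{Haq26}, and it is also used in \cite{Vir26}. Haqi derives from it an inequality for each prefix of a linear extension, and sums over all prefixes. We use a variant of his inequality at a single random prefix, the one that ends with $x$.

\begin{lemma}[Successor lemma]\label{lem:next}
Let $J$ be a nonempty filter, let $x\notin J$, and let $B'\subseteq\min(J)$. Then
\[
\sum_{z\in J\smallsetminus B'}\Pb[f(z)=f(x)+1]\ \le\ 1-\sum_{b\in B'}\varphi_J(b)\,\Pb[f(x)<f(b)].
\]
\end{lemma}

\begin{proof}
Let $Y$ be the random set of elements that come after $x$. It is a filter, and conditionally on $Y$ its elements form a uniformly random linear extension of $Y$. Put $Y':=Y\cap J$. If $Y'\ne\varnothing$, then the conditional probability that the element after $x$ lies in $J\smallsetminus B'$ is
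\[
\sum_{z\in Y'\smallsetminus B'}\varphi_Y(z)\ \le\ \sum_{z\in Y'\smallsetminus B'}\varphi_{Y'}(z)
\ =\ 1-\sum_{b\in B'\cap Y}\varphi_{Y'}(b)\ \le\ 1-\sum_{b\in B'\cap Y}\varphi_J(b).
\]
Here we applied \eqref{eq:mono} first to $Y'\subseteq Y$ and then to $Y'\subseteq J$. If $Y'=\varnothing$, then the conditional probability is $0$ and the final expression is $1$. Averaging over $Y$ proves the lemma.
\end{proof}

\subsection{A bound for every slot number}

\begin{prop}\label{prop:window}
Suppose that $n\ge2$ and $\de(P)\le c\le c_s$, and let $\beta:=s^2/2$. Then for every $x\in X$, the slot number $\Lambda:=\la(x)$ satisfies
\begin{equation}\label{eq:window}
1-2c\ \le\ \frac3\Lambda+2\sqrt{\frac{2-2c-\beta}{\beta\Lambda}}\,.
\end{equation}
\end{prop}

\begin{proof}
In the notation of \S\ref{ss:order}, let $x=v_k$ and $J:=\{v_{k+1},\ldots,v_n\}$. We will show that
\begin{equation}\label{eq:side}
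\sum_{z\in J}j(x,z)\ \le\ c+\frac1\Lambda+\sqrt{\frac{2-2c-\beta}{\beta\Lambda}}\,.
\end{equation}
Since $j$ is symmetric, applying \eqref{eq:side} to the dual poset gives the same bound for the sum over $\{v_1,\ldots,v_{k-1}\}$. The two sums add up to $1-1/\Lambda$ by Lemma~\ref{lem:slots}, and \eqref{eq:window} follows.

To prove \eqref{eq:side}, we may assume that the filter $J$ is nonempty. Let $B:=\min(J)$. For $b\in B$, write
\[
\nu_b:=\varphi_J(b),\qquad p_b:=\Pb[f(b)<f(x)],\qquad j_b:=j(x,b),\qquad \Delta_b:=h(b)-h(x).
\]
Then $\sum_b\nu_b=1$, and $p_b\le c$ by \eqref{eq:majority}.

\smallskip\noindent\emph{Step 1: reduction to the antichain $B$.}
For every $B'\subseteq B$, Lemma~\ref{lem:next} gives
\[
\sum_{z\in J}j(x,z)\ \le\ \sum_{b\in B\smallsetminus B'}\nu_b+\sum_{b\in B'}(\nu_bp_b+j_b).
\]
For the best choice of $B'$, the right side equals $\sum_{b\in B}\min\{\nu_b,\ \nu_bp_b+j_b\}$. Bound each minimum by the convex combination which puts weight $\frac{1-c}{1-p_b}\le1$ on the second term. The coefficient of $\nu_b$ becomes exactly $c$, and we obtain
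\begin{equation}\label{eq:visible}
\sum_{z\in J}j(x,z)\ \le\ c+\sum_{b\in B}\frac{1-c}{1-p_b}\,j_b.
\end{equation}

\smallskip\noindent\emph{Step 2: a bound for each term.}
For $t>0$, let
\[
\omega(t)\ :=\ \min\Bigl\{\frac1\Lambda,\ \frac{1-c}t\Bigr\}.
\]
We claim that the term of $b$ in \eqref{eq:visible} is at most $\omega(\Delta_b)$. This is clear if $x\prec b$, since then $j_b=0$. Otherwise $x\parallel b$. The term is at most $j_b$, which is at most $1/\Lambda$ by Lemma~\ref{lem:slots}. For the pair $(x,b)$ we have $a_1=j_b$, and Lemmas~\ref{lem:KS} and~\ref{lem:seq}(ii) give
\[
\Delta_b\ \le\ \sum_i i\,a_i\ \le\ \frac{(1-p_b)^2}{j_b}\ \le\ \frac{1-p_b}{j_b}\,.
\]
So the term is also at most $(1-c)/\Delta_b$, which proves the claim.

\smallskip\noindent\emph{Step 3: summing the terms.}
The element $v_{k+1}$ contributes at most $1/\Lambda$. Let $B^*:=B\smallsetminus\{v_{k+1}\}$. To each $b=v_l\in B^*$ attach the interval $(\Delta_b-g_{l-1},\,\Delta_b]$. These intervals are disjoint and lie in $(g_k,\infty)$. By \eqref{eq:Gbounds} and \eqref{eq:gaps}, we have $g_k\ge\beta\Lambda$, and the interval of $b$ has length at least $\beta\la(b)$. Since $\omega$ is nonincreasing,
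\[
\beta\sum_{b\in B^*}\la(b)\,\omega(\Delta_b)^2\ \le\ \int_{\beta\Lambda}^\infty\omega(t)^2\,dt\ =\ \frac{1-c-\beta}\Lambda+\frac{1-c}\Lambda\,.
\]
The set $B^*$ is an antichain. The Cauchy--Schwarz inequality and Lemma~\ref{lem:EHS} therefore give
\[
\Bigl(\sum_{b\in B^*}\omega(\Delta_b)\Bigr)^2\ \le\ \Bigl(\sum_{b\in B^*}\frac1{\la(b)}\Bigr)\Bigl(\sum_{b\in B^*}\la(b)\,\omega(\Delta_b)^2\Bigr)\ \le\ \frac{2-2c-\beta}{\beta\Lambda}\,.
\]
Substituting into \eqref{eq:visible} proves \eqref{eq:side}.
\end{proof}

\subsection{Completion of the proof}
By Lemma~\ref{lem:EHS}, a largest antichain contains an element with slot number $\Lambda\ge w(P)\ge650$.

Suppose that $\de(P)\le\frac13$. Apply Proposition~\ref{prop:window} with $c=\frac13$, $s=0.38$ and $\beta=0.0722$. Since $(\frac43-\beta)/\beta<17.47$, we get
\[
\frac13\ \le\ \frac3{650}+2\sqrt{\frac{17.47}{650}}\ <\ 0.333,
\]
a contradiction. This proves the first inequality.

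For the second inequality we may now assume $\frac13<\de(P)<\frac1e$. The function $c_s$ decreases from $\frac1e$ as $s$ grows from $0$, and $c_{0.39}<\frac13$. So $\de(P)=c_s$ for some $0<s<0.39$. With $\beta=s^2/2$, we have
\[
\frac1e-\de(P)\ =\ \int_0^s t\,e^{t-1}\,dt\ \le\ \beta\,e^{s-1}\ <\ 0.544\,\beta.
\]
Apply Proposition~\ref{prop:window} with $c=\de(P)$. Here $1-2c-3/\Lambda>0.259$ and $2-2c-\beta<\frac43$. Hence
\[
\beta\Lambda\ <\ \frac{16}{3\cdot0.259^2}\ <\ 80.
\]
It follows that $\frac1e-\de(P)<44/\Lambda\le44/w(P)$. \qed

\section{Proof of Proposition~\ref{prop:barrier}}\label{s:barrier}

The incomparable pairs of $\cG$ are $\{t-1,t\}$, $\{t,t+1\}$ and $\{t,t+2\}$ for even $t$. In particular, the width is three.

Write $[\le t]$ for the set of integers that are at most $t$. Say that an order ideal has \emph{level} $t$ if it is obtained from $[\le t]$ by removing and adding the same finite number of elements. Every removed element must be incomparable to every added one. It follows that each level has exactly three ideals. For even $t$, the ideals of levels $t$ and $t+1$ are
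\[
\begin{array}{lll}
K_1=[\le t], & K_2=[\le t-1]\cup\{t+1\}, & K_3=[\le t-1]\cup\{t+2\},\\[3pt]
K_1'=[\le t+1],\quad & K_2'=[\le t]\cup\{t+2\},\quad & K_3'=[\le t-1]\cup\{t+1,t+2\}.
\end{array}
\]
The inclusion matrices from level $t$ to $t+1$ and from level $t+1$ to $t+2$, and their product, are
\[
U=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad
V=\begin{pmatrix}1&1&1\\1&0&0\\1&0&0\end{pmatrix},\qquad
UV=\begin{pmatrix}2&1&1\\2&1&1\\2&0&0\end{pmatrix}.
\]
Linear extensions of the restriction to $\{-2m,\ldots,2m\}$ correspond to saturated chains of ideals from $[\le-2m-1]$ to $[\le2m]$.

The matrix $UV$ is primitive. Its Perron eigenvalue is $\mu=\frac{3+\sqrt{17}}2$. With $\rho:=\frac2\mu=\mu-3$, the left and right Perron vectors are $(\mu-1,1,1)$ and $(1,1,\rho)^{\mathsf T}$. By the Perron--Frobenius theorem, as $m\to\infty$ the chain visits $K_1,K_2,K_3$ with limiting probabilities
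\[
\frac{\mu-1}{\sqrt{17}},\qquad\frac1{\sqrt{17}},\qquad\frac\rho{\sqrt{17}}\,.
\]
The next step is chosen among the available $K_i'$ in proportion to the entries of $V(1,1,\rho)^{\mathsf T}=(2+\rho,1,1)^{\mathsf T}$. Thus the step to $K_3'$ has probability $\frac1\mu$ from $K_2$, and probability $\frac12$ from $K_3$.

The element $t+1$ precedes $t$ exactly when the chain visits $K_2$ or $K_3'$. The element $t+2$ precedes $t$ exactly when it visits $K_3$ or $K_3'$. The limiting probabilities of these events are
\[
\frac{1+\rho/2}{\sqrt{17}}\ =\ \frac{17+\sqrt{17}}{68}\qquad\text{and}\qquad\frac{\rho+1/\mu}{\sqrt{17}}\ =\ 0.204\ldots
\]
The map $i\mapsto-i$ reverses the order of $\cG$, so $t$ precedes $t-1$ with the first of these probabilities. This accounts for all incomparable pairs. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
Combined with \cite{Lin84}, our results show that a counterexample to Conjecture~\ref{conj} has width between $3$ and $649$ and height at least $4$. It contains a chain with more than $n/7.7$ elements. Deleting any one element divides its number of linear extensions by less than $650$, and the geometric mean of these $n$ ratios is less than $8$. For height four, only the sizes $15\le n\le22$ remain.

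\subsection{}
Kahn and Saks suggested that $\de(P)>\frac13$ whenever $w(P)\ge3$, see \cite[\S1]{AK25a}. Theorem~\ref{thm:width} confirms this for all but finitely many widths. The constant $650$ can certainly be lowered. However, the proof makes no use of the two ends of the list $v_1,\ldots,v_n$. In view of Proposition~\ref{prop:barrier}, an argument of this kind should not be expected to reach width three.

\subsection{}
The poset $\cG$ is a semiorder, so its finite restrictions satisfy the conjecture by \cite{Bri89}. We have not found this example in the literature. It shows that the Fibonacci poset is not the only infinite obstruction. Any general bound above $\frac{17+\sqrt{17}}{68}$ has to use finiteness a second time, now for posets of width three.

\end{document}
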